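# The maximum of the asymmetric telegraph process by a single reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinque and Orsingher found the law of the maximum of a telegraph process with two unequal speeds, both unconditionally and given the number of reversals. We give a short proof of these formulas. After a rearrangement of the runs, the particle passes a level exactly when a biased simple random walk visits 0 or 1, depending on the initial direction. The ordinary reflection principle then treats both directions and both parities at once, with no induction or integration.

## 1. The theorem and earlier work

Fix $c_1,c_2,\lambda,t>0$. A particle starts at $0$. Its velocity alternates between $c_1$ and $-c_2$, reversing at the points of a Poisson process of rate $\lambda$. Let $N$ be the number of reversals in $[0,t]$, and let $M$ be the maximal position during $[0,t]$.

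Write $P^+$ and $P^-$ for the laws with initial velocity $c_1$ and $-c_2$, and put $P_n^\pm=P^\pm(\,\cdot\mid N=n)$. For a level $\beta\in[0,c_1t]$, set

$$
a=\frac{c_2t+\beta}{c_1+c_2},\qquad b=\frac{c_1t-\beta}{c_1+c_2},\qquad r=\frac{c_2}{c_1},\qquad z=2\lambda\sqrt{ab}.
$$

Thus $a+b=t$ and $c_1a-c_2b=\beta$. Let $I_m(z)=\sum_{j\ge0}\frac{(z/2)^{2j+m}}{j!\,(j+m)!}$ be the modified Bessel function.

**Theorem** (Cinque and Orsingher [1]). *For all $n\ge0$ and $0\le\beta\le c_1t$,*

$$
P_n^+(M<\beta)=\frac1{t^n}\sum_{0\le j<n/2}\binom nj\Big(a^{n-j}b^j-r^{\,n-2j}a^jb^{n-j}\Big),\tag{1}
$$

$$
P_n^-(M\le\beta)=\frac1{t^n}\sum_{0\le j\le n/2}\binom nj a^{n-j}b^j-\frac1{t^n}\sum_{0\le j\le n/2-1}\binom nj r^{\,n-2j-1}a^jb^{n-j}.\tag{2}
$$

*Without conditioning on $N$,*

$$
P^+(M<\beta)=e^{-\lambda t}\sum_{m\ge1}\Big[(a/b)^{m/2}-r^m(b/a)^{m/2}\Big]I_m(z),\tag{3}
$$

$$
P^-(M\le\beta)=e^{-\lambda t}\Big[\sum_{m\ge0}(a/b)^{m/2}I_m(z)-\sum_{m\ge2}r^{m-1}(b/a)^{m/2}I_m(z)\Big],\tag{4}
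$$

*and $P^+(M=c_1t)=e^{-\lambda t}$. At $b=0$, the product $(a/b)^{m/2}I_m(z)$ is read as its limit $(\lambda t)^m/m!$.*

This statement collects all six theorems of [1], in the arXiv numbering. Formula (1) is Theorems 2.1 and 2.2, formula (2) is Theorems 3.1 and 3.2, and (3) and (4) are Theorems 2.3 and 3.3.

**Earlier proofs.** In [1], formula (1) is guessed from small cases. It is then verified by two inductions, one for each parity, each evaluating a double integral of a binomial sum. Two further integrations give (2). Four summations, again split by parity, give (3) and (4). The authors note that the reflection property of the symmetric process fails when $c_1\ne c_2$.

The symmetric case $c_1=c_2$ was treated by induction in [2]. Cinque [3] later gave a pathwise reflection principle, which requires equal speeds. For asymmetric motions, first-passage laws and related distributions were obtained by Stadje and Zacks [4], López and Ratanov [5], Ratanov [6], and De Bruyne, Majumdar and Schehr [7]. To recover (1) and (2) from a first-passage density, one must derive that density, integrate it in time and expand in $\lambda$. The proof in [1] is the only direct proof of (1) and (2) for unequal speeds that I know.

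**What is new.** The contribution is the proof. We show that (1)–(4) are all instances of one identity,

$$
P(M\le\beta)=\sum_{m\ge1}\Big[P(D=\varepsilon-m)-r^m\,P(D=\varepsilon+m)\Big],\qquad 0\le\beta<c_1t.\tag{$*$}
$$

Here $\varepsilon=0$ for an upward start and $\varepsilon=1$ for a downward start. The variable $D$ is a sum of $N$ independent signs, each equal to $+1$ with probability $b/t$ and to $-1$ with probability $a/t$.

We obtain $(*)$ by reflecting a random walk that encodes the crossing of $\beta$ for a fixed number of reversals. The answer need not be known in advance. The only outside fact used is that, given $N=n$, the reversal times are distributed as $n$ ordered independent uniform points of $[0,t]$.

**Credit for the ingredients.** Exchangeability of uniform spacings and reflection of lattice paths are classical [8]. Exchangeability is used in [1] for the position at time $t$. Keeping separate clocks for upward and downward motion is a standard device; see for example [4]. Reflection for a difference of two Poisson processes is familiar from the M/M/1 queue, whose elementary treatment goes back to Champernowne [9].

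## 2. Proof

Fix the initial direction, condition on $N=n$, and write $P$ for the resulting law. Assume for now that $0\le\beta<c_1t$, so that $b>0$.

### Step 1. Rearrange the runs

The reversals cut $[0,t]$ into $n+1$ runs, which are alternately *rises* and *falls*. Lay the rises end to end, in order, starting from the left end of $[0,t]$. Lay the falls in the same way starting from the right end. For example, with rises $A_i$ and falls $B_i$,

$$
A_1\,B_1\,A_2\,B_2\,A_3\quad\longmapsto\quad A_1\,A_2\,A_3\,B_2\,B_1 .
$$

Call the new division points $U_1<\dots<U_n$ *marks*, and put $U_0=0$, $U_{n+1}=t$. The vector of run durations is uniform on a simplex, so a fixed permutation does not change its law. Hence **the marks are distributed as $n$ independent uniform points of $[0,t]$**, listed in order.

The first $i$ rises have total duration $U_i$. The first $j$ falls have total duration $d_j:=t-U_{n+1-j}$. Rise number $i+1$ is preceded by $i$ rises and $i+\varepsilon$ falls. It therefore exists exactly when $2i+\varepsilon\le n$, and it takes the particle

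$$
\text{from}\quad c_1U_i-c_2d_{i+\varepsilon}\quad\text{to}\quad c_1U_{i+1}-c_2d_{i+\varepsilon}.\tag{5}
$$

### Step 2. Detect a crossing by counting marks

A particle that has fallen for a total time $y$ is at level $\beta$ when it has risen for a total time

$$
\ell(y)=\beta/c_1+ry .
$$

As $y$ increases from $0$ to $b$, the intervals $L_y=[0,\ell(y)]$ and $R_y=[t-y,t]$ grow towards each other. They first meet when $y=b$, at the point $a$, which almost surely is not a mark. Define

$$
W(y)=\#\{\text{marks in }R_y\}-\#\{\text{marks in }L_y\},\qquad 0\le y\le b .
$$

**Claim.** *Almost surely, $M>\beta$ if and only if $W$ visits $\varepsilon$.*

Suppose $M>\beta$. Let rise $i+1$ be the first to end above $\beta$, so that it starts at or below $\beta$. Take $y=d_{i+\varepsilon}$. By (5) and the layout of the runs,

$$
U_i\le\ell(y)<U_{i+1}\le t-y .
$$

So $y<b$, and $L_y$ contains $i$ marks. By the choice of $y$, the interval $R_y$ contains $i+\varepsilon$ marks. Thus $W(y)=\varepsilon$.

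Conversely, suppose $L_y$ contains $i$ marks and $R_y$ contains $i+\varepsilon$. The two intervals share no mark, so $2i+\varepsilon\le n$ and rise $i+1$ exists. The two counts give $U_{i+1}>\ell(y)$ and $d_{i+\varepsilon}\le y$. By (5), this rise ends above $c_1\ell(y)-c_2y=\beta$. This proves the claim.

### Step 3. The count is a simple random walk

Regard the marks as independent uniform points, and condition on which of them lie in $L_0$. If $K$ of them do, then $W(0)=-K\le\varepsilon$.

The other marks are independent and uniform on the rest of $[0,t]$. This region consists of a piece of length $b$, swept by $R_y$, and a piece of length $rb$, swept by $L_y$. So each of these marks causes one jump of $W$, equal to

$$
+1\ \text{ with probability }\ p=\frac1{1+r},\qquad -1\ \text{ with probability }\ q=\frac r{1+r}.
$$

Each piece is swept at constant speed, so the time of the jump is uniform on $[0,b]$ whichever its sign. The signs are therefore independent of the times, and they remain independent with the same law when sorted by time. Hence, **given $K$, the successive values of $W$ form a simple random walk of $n-K$ steps, started at $-K$, with $q/p=r$.**

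### Step 4. Reflect

Let $D=W(b)$ be the endpoint of the walk. Since the walk starts at or below $\varepsilon$, it can avoid $\varepsilon$ only if $D=\varepsilon-m$ for some $m\ge1$.

Change the signs of all steps after the first visit to $\varepsilon$. This is a bijection from the paths ending at $\varepsilon+m$ to the paths that visit $\varepsilon$ and end at $\varepsilon-m$. The image has $m$ fewer up-steps and $m$ more down-steps, so its probability is $r^m$ times that of the original. Therefore

$$
P(W\text{ avoids }\varepsilon,\ D=\varepsilon-m)=P(D=\varepsilon-m)-r^mP(D=\varepsilon+m).
$$

This holds given $K$, and hence after averaging over $K$. Summing over $m\ge1$ and using the claim gives $(*)$.

### Step 5. Read off the formulas

The variable $D$ is the number of marks to the right of $a$ minus the number to its left. It thus has the law described in Section 1:

$$
P(D=2j-n)=\binom nj\frac{a^{n-j}b^j}{t^n},\qquad P(D=n-2j)=\binom nj\frac{a^jb^{n-j}}{t^n}.
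$$

Use the first expression in the positive terms of $(*)$, where $2j-n<\varepsilon$. Use the second in the negative terms, where $m=n-2j-\varepsilon\ge1$. This gives the right side of (1) for $\varepsilon=0$, and that of (2) for $\varepsilon=1$.

When $\varepsilon=0$ we may replace $M\le\beta$ by $M<\beta$, because $M>0$ almost surely and the formula is continuous in $\beta$. At the remaining level $\beta=c_1t$ we have $a=t$ and $b=0$. Both sides of (1) and (2) then equal $1$, except in (1) with $n=0$, where both equal $0$. This proves (1) and (2).

Finally, average over the Poisson variable $N$. For $m\ge0$, the unconditional law of $D$ is given by

$$
P^\pm(D=m)=e^{-\lambda t}\sum_{j\ge0}\frac{(\lambda a)^j(\lambda b)^{j+m}}{j!\,(j+m)!}=e^{-\lambda t}(b/a)^{m/2}I_m(z),
$$

and $P^\pm(D=-m)$ is the same with $a$ and $b$ exchanged. The coefficients in $(*)$ do not depend on $n$, so substituting these values gives (3) and (4). Under $P^+$, we have $M=c_1t$ exactly when $N=0$, which has probability $e^{-\lambda t}$. ∎

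## 3. Two consequences

The theorem is now proved. The same encoding also explains the structure of the law.

Let $S$ be a simple random walk from $0$ with up-probability $p=c_1/(c_1+c_2)$ and down-probability $q=1-p$. Let $\tau_k\in\{0,1,\dots,\infty\}$ be its hitting time of $k\ge0$.

**Corollary 1 (the atom at zero).** *For every $n\ge0$,*

$$
P_n^-(M=0)=P(\tau_1>n).
$$

*In particular, this probability does not depend on $t$, and it is the same for $n=2k-1$ and $n=2k$.*

*Proof.* Take $\beta=0$ and $\varepsilon=1$ in Steps 2 and 3. Then $K=0$, which gives the identity. The last assertion holds because $\tau_1$ is odd whenever it is finite. ∎

This is the "cyclic behavior" that [1, Proposition 3.1] proves with binomial identities.

The corollary also gives the expansion stated without proof in [1, Remark 3.3]. We have $\tau_1>2k+1$ exactly when $S$ makes its $(k+1)$st down-step before visiting $1$. Classifying by the number $j$ of up-steps before that step gives

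$$
P^-_{2k+1}(M=0)=q^{k+1}\sum_{j=0}^kA_j^{(k)}p^j ,
$$

where $A_j^{(k)}$ counts the paths from $0$ with $k$ down-steps and $j$ up-steps that never exceed $0$. Clearly $A_0^{(0)}=1$. For $k\ge1$, cutting a path just before its last down-step gives

$$
A_j^{(k)}=\sum_{i=0}^{\min(j,k-1)}A_i^{(k-1)},\qquad 0\le j\le k,
$$

which is the recurrence in [1].

**Corollary 2 (a mixture of beta laws).** *Let $U_1<\dots<U_n$ be uniform order statistics on $[0,t]$, independent of $S$, with $U_0=0$ and $U_{n+1}=t$. Put*

$$
J=\min\{k\ge0:\ k+\tau_{k+\varepsilon}>n\}\in\{0,\dots,n+1\}.
$$

*Given the initial direction and $N=n$, the maximum $M$ has the same law as $c_1U_J$.*

*Proof.* Let $0\le\beta<c_1t$. Since $k+\tau_{k+\varepsilon}$ is nondecreasing in $k$, Steps 2 and 3 give

$$
P(M\le\beta\mid K=k)=P(\tau_{k+\varepsilon}>n-k)=P(J\le k).
$$

So $P(M\le\beta)=P(J\le K)$, with $J$ independent of $K$. As $K$ counts the marks in $[0,\beta/c_1]$, the event $J\le K$ is the event $c_1U_J\le\beta$. Both $M$ and $c_1U_J$ lie in $[0,c_1t]$, so their laws agree. ∎

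Thus $M/(c_1t)$ is a mixture of the laws $\mathrm{Beta}(j,n+1-j)$, where $j=0$ and $j=n+1$ denote point masses at $0$ and $1$. The weights depend only on $n$, the initial direction and the ratio $c_2/c_1$.
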